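# Ultra-Low-Rate Information Reconciliation: How Much Decoding Does Efficiency Require?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal efficiency–complexity trade-off of CV-QKD reconciliation in the low-SNR limit. For every code and decoder, efficiency $1-\varepsilon$ requires $(\ln 2-o(1))/\varepsilon$ nonlinear operations per information bit. A biorthogonal inner code attains this bound. At rate $0.005$, it loses less capacity than twofold repetition and leaves $14\times$ fewer symbols to the outer decoders.

## 1. Introduction

Long-distance continuous-variable quantum key distribution (CV-QKD) needs information reconciliation with efficiency $\beta$ close to one at a very low signal-to-noise ratio (SNR) [1]. The required codes have very low rate, so every information bit is expensive to decode.

Cil and Schmalen [2] compared two solutions by simulation: dedicated low-density parity-check (LDPC) codes [3], and repetition of a higher-rate mother code [4]. At rate $0.005$, repetition reduced the decoding complexity by about $2\times$ or $4\times$ at a moderate penalty in frame error rate (FER). Other refinements of repetition use non-binary [5] or polar [6] codes.

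Asymptotically, repeating a polar code [7, 8] reaches $\beta=1-\varepsilon$ with $O(\varepsilon^{-1}\log(1/\varepsilon))$ operations per information bit, in addition to combining the repetitions. On a fixed channel, pruning reduces the logarithmic factor of polar decoding to a double logarithm [9]. Dumer [10] approaches low-SNR capacity by combining first-order Reed–Muller codes with high-rate polar codes. Dumer and Gharavi [11] do so with $O(K\log K)$ operations per bit at dimension $K$, under an independence assumption. Known lower bounds such as [12] concern message-passing decoders.

These results leave open *the least decoding work with which any scheme can reach a given efficiency*.

In this paper, we answer this question to leading order. When the SNR is small compared with $\varepsilon$, the minimum number of nonlinear operations per information bit is

$$\nu^*=(1+o(1))\,\frac{\ln 2}{\varepsilon},\qquad \varepsilon\to0 .$$

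The lower bound covers all codes, schedules and stopping rules. A variant of the matching decoder needs only $O(1/\varepsilon)$ operations of all kinds per information bit after combining. We also show that outer codes of constant average rate suffice for $\beta\to1$, which is impossible with repetition.

The construction uses known components: multilevel coding [13], previously applied to pulse-position modulation in [14], and recursive decoding of Reed–Muller and polar codes [7, 10]. The converse treats linear measurements as a Gaussian channel, as in sparse recovery [15]. The contribution is the matching pair of bounds and the efficiency estimates behind it.

## 2. Rate Extension by Biorthogonal Coding

Vectors are underlined, information is measured in nats, and $h$ is the binary entropy function. BMS stands for binary-input memoryless symmetric.

### 2.1 Protocol

As in the simulations of [2], we consider the four-state protocol [4], whose virtual channel is the binary-input Gaussian channel with SNR $x$. Bob draws a uniform codeword of a binary linear $[N,K]$ code and publishes its sum with his raw key. This message is a uniform element of the raw key's coset. It therefore reveals exactly the syndrome, and the usual security accounting applies.

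After the corresponding sign flips, Alice holds

$$\underline y=\sqrt x\,\underline c+\underline z,\qquad \underline c\in\{\pm1\}^N,\quad \underline z\sim\mathcal N(0,\mathbb I).$$

The efficiency is $\beta=2K\ln2/(N\ln(1+x))$. For $N_{\rm rep}$ repetitions, write $s=N_{\rm rep}x$. The efficiency of repetition is then at most [2, 4]

$$\beta_{\rm rep}=\frac{\ln(1+s)}{N_{\rm rep}\ln(1+x)} .$$

**Encoding.** Take $\mu+1$ binary linear outer codes of common length $n_c$. At each position, map their bits $b_0$ and $\underline b\in\mathbb F_2^\mu$ to the word

$$c_{\underline t}=(-1)^{b_0+\underline b\cdot\underline t},\qquad \underline t\in\mathbb F_2^\mu ,$$

of the biorthogonal code $\mathrm{RM}(1,\mu)$, which has length $J=2^\mu$. Then repeat each symbol $N_{\rm rep}$ times, so that $N=n_cJN_{\rm rep}$. The case $\mu=0$ is the scheme of [2].

**Decoding.** Call $\ell=\sigma c+\sqrt\sigma\,\zeta$, with $\zeta$ standard normal, an *observation of the sign $c$ at SNR $\sigma$*. It equals half the log-likelihood ratio (LLR). Each $\sqrt x\,y_i$ is an observation at SNR $x$, and summing the repetitions gives $J$ observations at SNR $s$ per inner word.

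Fix a divisor $m$ of $\mu\ge1$, and set

$$M=2^m,\qquad L=\mu/m,\qquad E_l=M^ls,\qquad r_l=J/M^l,\qquad E=E_L=Js .$$

Split $\underline b$ and $\underline t$ into $L$ segments of $m$ bits. Stage $l=1,\dots,L$ starts from $r_{l-1}$ observations at SNR $E_{l-1}$, indexed by the segments $\underline t^{(l)},\dots,\underline t^{(L)}$. Fixing all segments after the $l$th divides them into $r_l$ groups. Each group is a noisy word of $\mathrm{RM}(1,m)$ with index $\underline b^{(l)}$ and an unknown sign. Alice proceeds as follows.

1. In each group, she computes the fast Hadamard transform $\Lambda_{\underline a}=\sum_{\underline t^{(l)}}(-1)^{\underline a\cdot\underline t^{(l)}}\ell_{\underline t^{(l)}}$ for $\underline a\in\mathbb F_2^m$. For every nonempty prefix $\pi$, she forms the sum $S(\pi)$ of $\cosh\Lambda_{\underline a}$ over all $\underline a$ that begin with $\pi$.
2. For $j=1,\dots,m$, let $\pi$ be the $j-1$ bits of $\underline b^{(l)}$ already decoded. She computes $\lambda=\ln S(\pi0)-\ln S(\pi1)$ in each group and adds these values over the $r_l$ groups. Using these sums from all $n_c$ inner words, she decodes the outer code of bit $j$.
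3. From each group, she passes $\Lambda_{\underline b^{(l)}}$ to the next stage. It is an observation of the group's sign at SNR $E_l$.

The observation left after stage $L$ goes to the outer decoder for $b_0$.

Suppose that all earlier decisions are correct. Within a group,

$$\Lambda_{\underline a}=\pm E_l\,\mathbf 1[\underline a=\underline b^{(l)}]+\sqrt{E_l}\,\zeta_{\underline a}$$

with independent standard normal $\zeta_{\underline a}$. Since $\cosh$ is even, the law of $\lambda$ depends only on the bit being decoded, and flipping that bit negates $\lambda$.

The likelihood of a word is proportional to $e^{\pm\Lambda_{\underline a}}$. Hence $\lambda$ is the exact LLR of the bit within one group when the later bits and the sign are uniform. It defines a BMS channel whose capacity $I_{l,j}$ is the $j$th term of the chain rule for $\mathrm{RM}(1,m)$.

The noise in different groups is independent, so the outer decoder sees the $r_l$-fold repetition of this channel, whatever the other outer codewords are. By considering the first outer code that fails, the FER is at most the sum of the outer error probabilities on these channels.

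### 2.2 Efficiency

Let $I_M(\sigma)$ be the mutual information of a uniform word of $\mathrm{RM}(1,m)$ at SNR $\sigma$ per symbol. Define

$$\Delta_M(u)=\frac{\cosh u-1-u^2/2}{M}+\frac{u^4}{2M^3}.$$

**Lemma 1.** $I_M(\sigma)\ge\frac M2\ln(1+\sigma)-\Delta_M(M\sigma)$.

*Proof.* Let $p$ be the density of $\sqrt\sigma\,\underline c+\underline z$, and let $q$ be the density of $\mathcal N(0,(1+\sigma)\mathbb I)$. They have the same second moment, so

$$I_M(\sigma)=\tfrac M2\ln(1+\sigma)-D(p\|q).$$

By Jensen's inequality, $D(p\|q)\le\ln\int p^2/q$.

Put $\kappa=\sigma^2/(1+2\sigma)$ and $\rho=(1+\sigma)/(1+2\sigma)\le1$. Let $\phi$ and $q_1$ be the scalar Gaussian densities of variance $1$ and $1+\sigma$. For $c,c'\in\{\pm1\}$, completing the square gives

$$\int\frac{\phi(y-\sqrt\sigma c)\,\phi(y-\sqrt\sigma c')}{q_1(y)}\,dy=\sqrt{1+\kappa}\;e^{\rho\sigma cc'-\kappa}.$$

Two independent codewords have inner product $M$ or $-M$ with probability $1/(2M)$ each, and are otherwise orthogonal. With $u=M\sigma$, it follows that

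$$\int\frac{p^2}{q}=(1+\kappa)^{M/2}e^{-M\kappa}\Big(1+\frac{\cosh\rho u-1}{M}\Big).$$

Thus $D(p\|q)\le-M\kappa/2+(\cosh\rho u-1)/M$. Using the identity $\rho^2u^2/(2M)=M\kappa(1+\kappa)/2$, we obtain

$$D(p\|q)\le\frac{\cosh\rho u-1-\rho^2u^2/2}{M}+\frac{M\kappa^2}{2}\le\Delta_M(u).\qquad\blacksquare$$

**Lemma 2.** The $r$-fold repetition of a BMS channel of capacity $I$ has capacity at least $rI-2r^2I^2$.

*Proof.* Let $U=\pm1$ be uniform, with outputs $V_1,\dots,V_r$. The $k$th output adds the information $I-I(V_k;V^{k-1})$.

Put $\theta=\mathbb E[U|V_k]$ and $\theta'=\mathbb E[U|V^{k-1}]$. The joint law of $V_k$ and $V^{k-1}$ has density $1+\theta\theta'$ relative to the product of their marginals. Bounding relative entropy by the $\chi^2$-divergence and then applying Pinsker's inequality gives

$$I(V_k;V^{k-1})\le\mathbb E[\theta^2]\,\mathbb E[\theta'^2]\le 2I\cdot2(k-1)I .$$

Summing over $k$ proves the claim. $\blacksquare$

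**Proposition 3.** Let $I_{\rm tot}$ be the sum of the capacities seen by the $\mu+1$ outer decoders. Then

$$I_{\rm tot}\ge\tfrac J2\ln(1+s)-\Delta_J(E)\qquad\text{if } m=\mu, \tag{1}$$

$$I_{\rm tot}\ge\tfrac J2\ln(1+s)-\tfrac13E^4\qquad\text{for any } m,\ \text{if } E\le1. \tag{2}$$

*Proof.* Let $C_b$ denote the binary-input Gaussian capacity. The chain rule gives

$$\sum_jI_{l,j}=I_M(E_{l-1})-C_b(E_l). \tag{3}$$

For $m=\mu$, this says $I_{\rm tot}=I_J(s)$, so (1) is Lemma 1.

For (2), apply Lemma 1 to (3) in every stage, and use $C_b(E_l)\le\frac12\ln(1+E_l)$ for $l<L$. Since $r_lM=r_{l-1}$, the logarithms telescope:

$$\sum_{l,j}r_lI_{l,j}+C_b(E)\ge\tfrac J2\ln(1+s)-\sum_lr_l\Delta_M(E_l).$$

For $u\le1$ and $M\ge2$, we have $\Delta_M(u)\le(\frac1{40}+\frac1{16})u^4=\frac7{80}u^4$. Because $r_lE_l=E$, the last sum is at most $\frac7{80}E\sum_lE_l^3\le E^4/10$.

It remains to subtract the loss from combining the groups, which occurs only for $l<L$. We have $I_M(E_{l-1})\le E_l/2$ and

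$$C_b(u)=u-\mathbb E\ln\cosh(u+\sqrt u\,\zeta)\ge u/2-u^2/2 .$$

Hence (3) gives $\sum_jI_{l,j}\le E_l^2/2$. By Lemma 2, stage $l$ loses at most $2r_l^2(E_l^2/2)^2=E^2E_l^2/2$. These losses sum to at most $E^4/6$, and $\frac1{10}+\frac16<\frac13$. $\blacksquare$

### 2.3 Decoding Complexity

Message updates, the measure used in [2], are specific to one type of decoder. We use a measure that applies to arbitrary decoders.

A decoder is a deterministic program on real registers that initially hold $\underline y$. It has two kinds of real operations.

- A *linear operation* is an addition, a subtraction or a multiplication by a constant.
- A *nonlinear operation* applies any measurable function to one register. Examples are $\tanh$, $\ln$, squaring and a sign test.

Branching, addressing, constants and the output may depend arbitrarily on the results of earlier nonlinear operations, but not otherwise on $\underline y$. A product costs two squarings. Any other two-input operation can also be simulated by two nonlinear operations, which read its inputs. The model thus includes sum-product, min-sum, successive-cancellation and list decoding, with any schedule.

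In our decoder, combining the repetitions takes at most $N$ signed additions. The factor $\sqrt x$ can be absorbed into later function evaluations. Each group needs $M$ evaluations of $\cosh$, $2m$ logarithms and at most $(m+2)M$ additions. There are $\sum_lr_l<J/(M-1)$ groups per inner word. Per combined symbol, the stages therefore cost at most

$$\frac{M+2m}{M-1}\ \text{ nonlinear operations}\quad\text{and}\quad 2(m+2)\ \text{ linear operations}. \tag{4}$$

The next theorem limits every decoder, even when linear operations are free.

**Theorem 4.** Consider any $2^K$ equiprobable codewords in $\{\pm1\}^N$ and any decoder with FER $\delta<1$. For $n>0$, let $F=\frac n2\ln(1+Nx/n)$.

(a) If the decoder uses at most $n$ nonlinear operations on average, then $(1-\delta)K\ln2-h(\delta)\le F$.

(b) If it never uses more than $n$, then $K\ln2\le F+\sqrt{2Nx/(1-\delta)}+\ln\frac2{1-\delta}$.

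*Proof.* By induction, every register holds an affine function of $\underline y$ whose coefficients are determined by earlier nonlinear results. Suppose a nonlinear operation is applied to a register with linear part $\langle\underline v,\underline y\rangle$. If $\underline v$ lies outside the span of the directions $\underline v_1,\dots,\underline v_{t-1}$ recorded so far, let $\underline v_t$ be its normalized component orthogonal to them, and record $Y_t=\langle\underline v_t,\underline y\rangle$.

The transcript $Y_1,\dots,Y_\tau$ determines the whole computation. Its length $\tau$ is at most $N$ and at most the number of nonlinear operations.

Fix the transmitted codeword and write $Y_t=g_t+Z_t$, where $g_t=\sqrt x\langle\underline v_t,\underline c\rangle$. Given the past, $g_t$ is fixed and the noise orthogonal to the earlier directions is still white, so $Z_t$ is standard normal. The $\underline v_t$ are orthonormal in every run. Bessel's inequality therefore gives

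$$\sum_{t\le\tau}g_t^2\le a:=Nx .$$

Let $P=a/n$. Let $Q$ be the law of the transcript when the $Y_t$ are independent $\mathcal N(0,1+P)$ variables and the same stopping rule is used. The log-likelihood ratio of the true law against $Q$ is

$$\imath=\frac\tau2\Big[\ln(1+P)-\frac P{1+P}\Big]+\frac{\sum_{t\le\tau}g_t^2+G}{2(1+P)},\qquad G=\sum_{t\le\tau}\big[2g_tZ_t-P(Z_t^2-1)\big].$$

The bracket multiplying $\tau/2$ is nonnegative, and $G$ is a stopped martingale with mean zero. Replacing $\tau$ by $n$, $\sum g_t^2$ by $a$ and $G$ by $0$ yields exactly $F$.

In case (a), the mutual information between the message and the transcript is at most $\mathbb E\imath\le F$. Fano's inequality gives the claim.

In case (b), we have $\imath\le F+G/(2(1+P))$ in every run, and

$$\mathbb EG^2\le4a+2nP^2\le4a(1+P)^2 .$$

By Chebyshev's inequality, $\Pr[\imath>F+\gamma]\le a/\gamma^2$. The $Q$-probabilities of the decoding regions sum to at most one, so

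$$1-\delta\le2^{-K}e^{F+\gamma}+a/\gamma^2 .$$

Choose $\gamma^2=2a/(1-\delta)$. $\blacksquare$

Apart from the FER terms, Theorem 4 states that $\beta\le\beta_{\rm rep}$ with $N_{\rm rep}$ replaced by $N/n$. The repetition curve of [2] is therefore a converse for all schemes. A decoder with one nonlinear operation per $N_{\rm rep}$ samples cannot beat $N_{\rm rep}$-fold repetition of an ideal mother code.

## 3. Analytical Results

### 3.1 The Optimal Trade-off

For the outer codes we use the following result of Mondelli, Hassani and Urbanke [16, Theorems 1 and 2]. The dependence on $p$ comes from the constant $c_2$ in the proof of their Theorem 1.

> There is an absolute constant $A$ with the following property. For every BMS channel, every $p\in(0,1)$ and every power of two $n_c\ge2$, some polar code of length $n_c$ has rate within $Ap^{-1}n_c^{-1/5}$ bits of capacity and error probability at most $p$ under successive cancellation.

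This decoder needs $O(\log n_c)$ operations per symbol [7]. Its check-node rule is $\ln\cosh\frac{\lambda+\lambda'}2-\ln\cosh\frac{\lambda-\lambda'}2$, which takes two nonlinear operations.

**Theorem 5.** There is an $s_0>0$ such that the following holds whenever $s=N_{\rm rep}x\le s_0$ and $1\le m\le\frac14\log_2(1/s)$. Some binary linear code of length $N=N_{\rm rep}\,s^{-O(1)}$ achieves

$$\beta\ge(1-2s^{3/2})\,\beta_{\rm rep},\qquad \mathrm{FER}\le s^3 .$$

Besides $N$ signed additions, its decoder uses $O(m)\,N/N_{\rm rep}$ linear and bit operations, and at most

$$\Big(\frac{2^m+2m}{2^m-1}+O\big(s^{1/4}\log^2(1/s)\big)\Big)\frac N{N_{\rm rep}}$$

nonlinear operations. All implied constants are absolute.

*Proof.* Let $\mu$ be the largest multiple of $m$ with $2^\mu\le s^{-1/2}$. Then $J\ge s^{-1/4}$ and $s^{3/4}\le E\le s^{1/2}$.

Use polar outer codes with $p=s^4$, and let $n_c$ be the smallest power of two that is at least $s^{-35}$. Each outer code is then within $As^3$ bits of its capacity. For small $s$, the FER is at most $(\mu+1)s^4\le s^3$.

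Efficiency $\beta_{\rm rep}$ corresponds to $\frac J2\ln(1+s)\ge E/3$ nats per inner word. By (2), our relative shortfall from this value is at most

$$E^3+3(\mu+1)As^3/E\le2s^{3/2}$$

for small $s$.

The outer decoders perform $O((\mu+1)\log n_c)=O(\log^2(1/s))$ operations per inner word, and each inner word contains $J\ge s^{-1/4}$ combined symbols. Adding (4) gives the stated counts. $\blacksquare$

With $N_{\rm rep}=1$ and $m=1$, Theorem 5 gives efficiency at least $1-2x^{3/2}$ with $O(1)$ operations per sample in total. Decoding then costs only a constant factor more than summing repetitions.

Let $\nu^*(x,\varepsilon)$ be the infimum of the average number of nonlinear operations per information bit, over all codes with $K\ge1$ and all decoders such that $\beta\ge1-\varepsilon$ and $\mathrm{FER}\le\varepsilon^2$.

**Theorem 6.** As $x,\varepsilon\to0$,

$$\nu^*(x,\varepsilon)\ge(1-o(1))\,\frac{\ln2}{\varepsilon+x/2}. \tag{5}$$

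The same bound holds for the worst-case count at any fixed FER below one, provided $K(\varepsilon+x)^2\to\infty$.

The bound (5) is asymptotically attained when $x=o(\varepsilon)$. It is also attained at $\varepsilon=1-(1-2s^{3/2})\beta_{\rm rep}$ for any choice of $N_{\rm rep}\ge1$ with $s\to0$.

*Proof.* Keep the notation $a=Nx$ and $P=a/n$. The efficiency constraint gives

$$K\ln2\ge(1-\varepsilon)(1-x/2)\,a/2 ,$$

and in particular $a=O(K)$.

We next claim that $F\ge(1-o(\varepsilon+x))K\ln2$. For $\delta\le\varepsilon^2$, this follows from Theorem 4(a), because $h(\varepsilon^2)=o(\varepsilon)$. For fixed $\delta$, it follows from Theorem 4(b), because $\sqrt K=o((\varepsilon+x)K)$.

Since $F=\frac a2\cdot\frac{\ln(1+P)}P$, the two inequalities yield

$$\frac{\ln(1+P)}P\ge1-(1+o(1))(\varepsilon+x/2).$$

The left side is decreasing in $P$ and equals $1-P/2+O(P^2)$. Hence $P\le(1+o(1))(2\varepsilon+x)$. Moreover, $a\ge2F\ge(2\ln2-o(1))K$. Substituting into $n/K=a/(PK)$ proves (5).

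For achievability, take $m=\lfloor\frac14\log_2(1/s)\rfloor$ in Theorem 5. The decoder uses $(1+o(1))N/N_{\rm rep}$ nonlinear operations, and $K\ln2\ge(1-o(1))\,sN/(2N_{\rm rep})$. Therefore

$$n/K\le(1+o(1))\,\frac{2\ln2}{s}. \tag{6}$$

If $\varepsilon=1-(1-2s^{3/2})\beta_{\rm rep}$, then $s^3\le\varepsilon^2$. Since $\beta_{\rm rep}=1-(s-x)/2+O(s^2)$, we also have $\varepsilon+x/2=(1+o(1))s/2$. Thus (6) matches (5).

If $x=o(\varepsilon)$, choose $N_{\rm rep}=\lfloor2\varepsilon(1-\varepsilon^{1/3})/x\rfloor$, so that $s=(2-o(1))\varepsilon$. For small $\varepsilon$, we have $\beta\ge1-s/2-2s^{3/2}\ge1-\varepsilon$ and $s^3\le\varepsilon^2$. Again (6) matches (5). $\blacksquare$

Taking $m=1$ in the last step gives $O(1/\varepsilon)$ operations of all kinds per information bit after combining. By (5), this order is optimal.

### 3.2 Comparison with Repetition

The comparison in [2] counts only the iterative decoder, whose workload is driven by the number of mother-code symbols. The biorthogonal code also removes the trade-off between this number and the efficiency.

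**Corollary 7.** Let $N_{\rm rep}=1$ and $m=\mu$, and let $J$ be the largest power of two with $Jx\le\frac12\ln J$. As $x\to0$, the outer channels carry a fraction $1-O(\sqrt x)$ of the channel capacity, using at most $8+o(1)$ outer symbols per bit.

*Proof.* Maximality of $J$ gives $E=Jx>\frac14(\mu+1)\ln2$, so $J\ge1/x$ for small $x$. Also $\cosh E\le e^E\le\sqrt J$. By (1), the relative loss is $O(J^{-1/2}/E+x^3)=O(\sqrt x)$. The $\mu+1$ outer symbols of an inner word thus carry $(1-o(1))E/(2\ln2)\ge(1-o(1))(\mu+1)/8$ bits. $\blacksquare$

By contrast, a repeated mother code with eight symbols per bit needs $s\ge2^{1/4}-1$. This limits its efficiency to $0.916$ as $x\to0$.

Table 1 evaluates $\beta_{\rm rep}$ and the bound (1) at the operating point of [2], where the capacity is $0.005$ bit and $x=2^{0.01}-1$. The inner efficiency is the fraction of capacity available to the outer codes. All entries come from the closed-form expressions.

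**Table 1.** Inner codes at capacity $0.005$ bit. The biorthogonal rows use $N_{\rm rep}=1$ and $m=\mu$.

| Inner code | Outer symbols per sample | Inner efficiency |
|---|---|---|
| Repetition, $N_{\rm rep}=2$ | $1/2$ | $0.9966$ |
| Repetition, $N_{\rm rep}=4$ | $1/4$ | $0.9898$ |
| Repetition, $N_{\rm rep}=20$ | $1/20$ | $0.9395$ |
| $\mathrm{RM}(1,7)$ | $1/16$ | $\ge0.9995$ |
| $\mathrm{RM}(1,8)$ | $9/256\approx1/28$ | $\ge0.9979$ |
| $\mathrm{RM}(1,9)$ | $10/512\approx1/51$ | $\ge0.9886$ |

The code $\mathrm{RM}(1,8)$ loses less capacity than twofold repetition. It leaves $14\times$ fewer symbols to the outer decoders than that scheme, and $28\times$ fewer than a dedicated code. Its inner decoding is done once per frame and costs fewer than $1.1$ nonlinear and $10$ linear operations per sample.

The table does not predict the FER at the frame length $2\cdot10^6$ used in [2]. Dividing a frame among $\mu+1$ outer codes has a finite-length cost, and each LDPC outer code would have to be designed for its own channel. Theorem 5 is asymptotic, assumes exact real arithmetic and uses block lengths that we have not optimized.

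## 4. Conclusion

The repetition efficiency curve bounds every reconciliation scheme once complexity is measured in nonlinear operations. At low SNR, a biorthogonal inner code with multistage decoding reaches this curve with $1+o(1)$ such operations per combined symbol. The optimal cost of efficiency $1-\varepsilon$ is therefore $(\ln2+o(1))/\varepsilon$ nonlinear operations per information bit when $x=o(\varepsilon)$.
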